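\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathbb G}
\newcommand{\LL}{\mathbb L}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Can}{\operatorname{Can}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Barc}{\operatorname{Bar}}
\newcommand{\co}{\mathrm{co}\,}
\newcommand{\hco}{\mathrm{hco}\,}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\Om}{\Omega}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}

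\title{Descent for homotopic Hopf-Galois extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hopf-Galois extension, descent, conilpotent coalgebra, compact object.}

\begin{document}

\begin{abstract}
Berglund and Hess asserted that a morphism of differential graded comodule algebras inducing a weak equivalence on homotopy coinvariants is a homotopic Hopf-Galois extension if and only if it satisfies effective homotopic descent. We show that both implications can fail. Over a field, the equivalence holds for a given Hopf algebra exactly when the trivial comodule is a compact generator of the derived category of comodules. For conilpotent bialgebras over any commutative ring, and in the relative framework, we prove that the condition on coinvariants alone makes a homotopy flat morphism Hopf-Galois, while descent is equivalent to faithfulness. We deduce that every Kan fibration of $1$-reduced simplicial sets gives rise to a homotopic Hopf-Galois extension, as Berglund and Hess expected for principal fibrations.
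\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Rognes \cite{rognes} carried the notion of Hopf-Galois extension from rings to ring spectra, and Hess \cite{hess} from there to monoidal model categories. Berglund and Hess \cite{BH} then developed a relative theory. Its main result for chain algebras identifies the Hopf-Galois condition with effective homotopic descent, once the map on homotopy coinvariants is a weak equivalence.

In this article we show that this identification is false as stated, determine its range of validity, and prove a replacement. We also remove the suspension hypotheses from the result of \cite{BH} on principal fibrations.

\subsection{The classical framework}

Let $K$ be a Hopf algebra over a field, with bijective antipode, and let $B$ be a $K$-comodule algebra with coinvariants $A$. Schneider \cite{schneider} proved that $-\otimes_AB$ is an equivalence from $A$-modules to Hopf modules if and only if $B$ is Galois and faithfully flat over $A$. Both conditions hold if $B$ is \emph{cleft}, i.e., admits a convolution-invertible colinear map from $K$ \cite{DT}. Brzezi\'nski \cite{brz} extended the theory of cleft extensions to coactions of coalgebras. Our starting point is that fibrant replacement makes every comodule algebra over a conilpotent bialgebra cleft.

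\subsection{The homotopic framework}

Let $(\Gamma,\vp)\colon(H,A)\to(K,B)$ be a morphism of comodule algebras in chain complexes over a commutative ring $R$. Call it an \emph{extension} if it induces a weak equivalence on homotopy coinvariants, and \emph{flat} if $B$ is homotopy flat as a left $A$-module. Flatness ensures that $B\otimes_AB$ has the correct homotopy type, and it can always be arranged (Lemma \ref{lem:flat}).

According to \cite[Proposition 4.28]{BH}, under certain hypotheses an extension is Hopf-Galois if and only if it satisfies effective homotopic descent. The last part of that proposition asserts this whenever $H=R$, $K$ is a Hopf algebra, and $K$ and $B$ are degreewise $R$-flat.

\begin{examples}\label{ex:counter}
Let $R=H=k$ be a field.
\begin{enumerate}
\item Let $K=k[G]$ for a nontrivial group $G$, and let $A=B=k$. Comodules are $G$-graded complexes, all of which are fibrant. Thus $\vp=\Id$ is an extension, and it satisfies descent. It is not Hopf-Galois, since the Galois functor includes complexes into $G$-graded complexes. All hypotheses of \cite[Proposition 4.28]{BH} hold.
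\item Let $A=k[t]$, $K=\Lambda[x]$ and $B=k[t]\otimes\Lambda[x]$, where $t$ and $x$ are primitive of degrees $2$ and $3$, and $dx=t$ in $B$. This is a flat Hopf-Galois extension (Proposition \ref{prop:connected}). It does not satisfy descent, since $k[t^{\pm1}]\otimes_AB$ is contractible.
\end{enumerate}
\end{examples}

The second example is a variant of Wieland's unfaithful Galois extension of ring spectra (see \cite{BR}). The same phenomenon occurs in Koszul duality \cite{positselski}, \cite{pridham}. Our results are as follows.

\begin{itemize}
\item Suppose that $H$ and $R\otimes_HK$ are conilpotent and that $\Gamma$ has a normal basis. For example, $H=R$ and $K$ is any conilpotent bialgebra. Then \emph{every} flat extension is Hopf-Galois, and an extension satisfies descent if and only if it is Hopf-Galois and faithful (Theorem \ref{thm:main}). No flatness over $R$, finiteness or boundedness is assumed.
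\item Let $K$ be any Hopf algebra over a field $k$, and let $H=k$. The Hopf-Galois condition implies descent for all flat extensions if and only if $k$ is compact in the derived category of $K$-comodules. The two conditions are equivalent for all flat extensions if and only if $k$ is a compact generator (Theorem \ref{thm:class}).
\item For every Kan fibration $E\to Y$ of $1$-reduced simplicial sets with fiber $F$, the morphism $\Om C_*F\to\Om C_*E$ is a Hopf-Galois extension for $\Om C_*Y$ (Theorem \ref{thm:fib}). In \cite[Proposition 4.31]{BH} this is stated for principal fibrations over a suspension, classified by a map to a double suspension, and the authors expect the suspension hypotheses to be unnecessary.
\end{itemize}

Several earlier results are close to parts of these. Normal extensions built from the cobar construction are studied in \cite{hess}, \cite{karpova}, \cite{BH}, and the cobar model for loops on a homotopy fiber is due to Hess and Levi \cite{HL}. Faithfulness is related to descent in \cite{BH2} under a stronger flatness hypothesis. Pridham describes derived categories of comodules as quotients of module categories in a Tannakian setting (see \cite[\S1]{pridham}). The sufficiency of compact generation is derived Morita theory \cite{keller}, and it parallels the theorem that affineness of $BG$ makes all commutative algebras with $G$-action faithful Galois \cite{BCSY}.

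\subsection{Structure of this paper}

Section \ref{sec:elements} recalls the definitions and identifies the homotopy category of descent data with a localization of the homotopy category of modules. We treat conilpotent bialgebras in Section \ref{sec:conil}, arbitrary Hopf algebras over a field in Section \ref{sec:field}, and fibrations in Section \ref{sec:fib}. The appendix constructs flat replacements.

\subsection{Conventions}
\begin{itemize}
\item All algebras, coalgebras, modules and comodules are differential graded over $R$, and possibly unbounded. Actions and coactions are on the right unless we say otherwise. The word \emph{graded} means that differentials are ignored.
\item A \emph{weak equivalence} is a morphism whose underlying chain map is a homotopy equivalence. An object is \emph{contractible} if its underlying complex is.
\item \emph{Connected} means nonnegatively graded, equal to $R$ in degree $0$, and with $d=0$ in degree $1$.
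\item We write $\rho(x)=x_{(0)}\otimes x_{(1)}$ and $\Delta(c)=c_{(1)}\otimes c_{(2)}$, suppressing Koszul signs. The complex of $K$-colinear maps is $\Hom^K$.
\item Numbered references to \cite{BH} are to the arXiv version.
\end{itemize}

\section{Elements of homotopic descent}\label{sec:elements}

In this section we set up the two conditions to be compared and express both in terms of localizations.

\subsection{Homotopy theory of modules and comodules}

We use the following facts from \cite{BMR}, \cite{HKRS}, \cite{GKR}; see also \cite[\S\S4.1--4.2]{BH}.
\begin{itemize}
\item The categories $\Ch_A$ of modules over an algebra and $\Ch_B^C$ of comodules over a $B$-coring have model structures with the weak equivalences above. Cofibrant $A$-modules are \emph{homotopy flat}: tensoring with them over $A$ preserves weak equivalences. A morphism of algebras induces a Quillen equivalence if and only if it is a weak equivalence.
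\item In the category $\Ch^K$ of comodules over a coalgebra, the cofibrations are the injections that split as maps of graded $R$-modules. If $K$ is a bialgebra, the category $\Alg^K$ of comodule algebras has a model structure whose fibrations and weak equivalences are created in $\Ch^K$.
\end{itemize}
We write $\D_A$, $\D_B^C$ and $\D^K$ for the homotopy categories. They are triangulated, with the usual cones and direct sums, and their forgetful functors to $\D_R$ are conservative.

\begin{remark}\label{rmk:filt}
A graded-split extension of complexes with contractible quotient splits. A complex is therefore contractible if it has a graded-split exhaustive filtration $0=X^0\subseteq X^1\subseteq\cdots$ with contractible quotients. It follows that a left $A$-module is homotopy flat if it has such a filtration, split over the graded algebra $A$, with homotopy flat quotients. It also follows that the bar construction $\Barc(M,A,N)$ preserves weak equivalences in $M$ and in $N$.
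\end{remark}

\begin{lemma}\label{lem:fibrant}
Let $N$ be a fibrant $K$-comodule.
\begin{enumerate}
\item Graded colinear maps to $N$ extend along $R$-split injections of graded comodules.
\item If $X$ is a contractible comodule, then $\Hom^K(X,N)$ has zero homology.
\end{enumerate}
\end{lemma}

\begin{proof}
The functor that forgets the differential of a comodule has a left adjoint $X\mapsto X\oplus dX$, where the coaction on the formal copy $dX$ is given by the Leibniz rule. This functor sends $R$-split injections to acyclic cofibrations, which proves (1). For (2), the inclusion of $X$ into the cone of $\Id_X$ is an acyclic cofibration. Hence every morphism $X\to N$ is colinearly nullhomotopic, and the same holds for all shifts of $X$.
\end{proof}

A functor $F\colon\mathcal C\to\mathcal C'$ is a \emph{localization} if it induces an equivalence $\mathcal C[W^{-1}]\to\mathcal C'$, where $W$ is the class of morphisms inverted by $F$. A conservative localization is an equivalence.

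\begin{lemma}\label{lem:loc}
Let $B$ be homotopy flat as a left $A$-module, and let $F\colon\Ch_A\to\Ch_B^C$ be a lift of $-\otimes_AB$. Suppose given a functor $P\colon\Ch_B^C\to\Ch_A$, a natural weak equivalence between $\Id$ and $FP$, and a natural map $\eta\colon\Id\to PF$ such that $F\eta$ is a weak equivalence. Then $F\colon\D_A\to\D_B^C$ is a localization. This applies in particular if $F$ has a right adjoint with invertible counit.
\end{lemma}

\begin{proof}
The class $W$ of morphisms that $F$ sends to weak equivalences contains the weak equivalences. By two-out-of-three, $P$ sends weak equivalences into $W$. Thus $F$ and $P$ induce inverse equivalences between $\Ch_A[W^{-1}]=\D_A[W^{-1}]$ and $\D_B^C$.
\end{proof}

\subsection{The descent and Hopf corings}

Let $\Gamma\colon H\to K$ be a morphism of bialgebras, and put $Q=R\otimes_HK$. This is a $K$-module coalgebra, with projection $\pi\colon K\to Q$ and grouplike element $1=\pi(1)$.

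Let $B$ be a $K$-comodule algebra. A comodule over the Hopf coring $B\otimes Q$, or \emph{Hopf module}, is a $B$-module $N$ with a $Q$-coaction such that
\[\rho(nb)=n_{(0)}b_{(0)}\otimes n_{(1)}b_{(1)}.\]
We abbreviate the category of Hopf modules to $\Ch_B^Q$ and its homotopy category to $\D_B^Q$. Put $N^{\co Q}=\{n\mid\rho(n)=n\otimes1\}$. Via $\pi$, the algebra $B$ is itself a Hopf module, and $C=B^{\co Q}$ is a subalgebra. The functor $-\otimes_CB\colon\Ch_C\to\Ch_B^Q$ is left adjoint to $(-)^{\co Q}$.

For a morphism of algebras $\vp\colon A\to B^{\co Q}$, the derived functor $\Phi_\vp=-\otimes^{\LL}_AB$ factors as
\begin{equation}\label{eq:factor}
\D_A\xrightarrow{\ \LL\Can\ }\D_B^{B\otimes_AB}\xrightarrow{\ \Gal_*\ }\D_B^Q.
\end{equation}
Here $\Can(M)=M\otimes_AB$, and $\Gal_*$ is induced by the Galois map $b\otimes b'\mapsto bb'_{(0)}\otimes\pi(b'_{(1)})$. The functor $\Gal_*$ does not change underlying modules, so it is conservative.

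Now let $(\Gamma,\vp)\colon(H,A)\to(K,B)$ be a morphism of comodule algebras; then $\vp(A)\subseteq B^{\co Q}$. Choose fibrant replacements $A\to A'$ in $\Alg^H$ and $B\to B'$ in $\Alg^K$ that are acyclic cofibrations. Let $\Gamma^*$ be the right adjoint of corestriction along $\Gamma$, and extend $A\to\Gamma^*B'$ to $\psi\colon A'\to\Gamma^*B'$. The map on homotopy coinvariants is
\[\vp^{\hco\Gamma}=\psi^{\co H}\colon(A')^{\co H}\to(B')^{\co K}.\]
For $H=R$ we may take $A'=A$.

\begin{definition}
The morphism $(\Gamma,\vp)$ is an \emph{extension} if $\vp^{\hco\Gamma}$ is a weak equivalence. An extension
\begin{itemize}
\item is \emph{Hopf-Galois} if $\Gal_*$ is an equivalence;
\item \emph{satisfies descent} if $\LL\Can$ is an equivalence;
\item is \emph{flat} if $B$ is homotopy flat as a left $A$-module;
\item is \emph{faithful} if $\Phi_\vp$ is conservative.
\end{itemize}
\end{definition}

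The first two notions are exactly the relative homotopic Hopf-Galois extensions and the effective homotopic descent of \cite{BH}.

\begin{lemma}\label{lem:inv}
A weak equivalence $B\to B'$ of $K$-comodule algebras induces by restriction an equivalence $\D_{B'}^Q\simeq\D_B^Q$. Suppose in addition that $A\to A'$ is a weak equivalence of algebras, compatible with morphisms $\vp\colon A\to B^{\co Q}$ and $\vp'\colon A'\to(B')^{\co Q}$. Then the induced equivalences identify $\Phi_\vp$ with $\Phi_{\vp'}$.
\end{lemma}

\begin{proof}
With the diagonal coaction, $\Barc(-,B,B')$ is a functor $\Ch_B^Q\to\Ch_{B'}^Q$ that preserves weak equivalences. It is inverse to restriction, by the natural weak equivalences
\[N\leftarrow\Barc(N,B,B)\to\Barc(N,B,B'),\qquad\Barc(N',B,B')\to N'.\]
For a cofibrant $A$-module $M$, the map $M\otimes_AB\to(M\otimes_AA')\otimes_{A'}B'$ is a natural weak equivalence of Hopf modules over $B$. This proves the second assertion.
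\end{proof}

\subsection{Descent as faithfulness}

\begin{proposition}\label{prop:descent}
If $A\to B$ is a morphism of algebras and $B$ is homotopy flat as a left $A$-module, then $\LL\Can$ is a localization. In particular, a flat extension satisfies descent if and only if it is faithful.
\end{proposition}

\begin{proof}
Let $N$ be a comodule over $B\otimes_AB$, with coaction $\delta\colon N\to N\otimes_AB$. Form the direct sum total complex of the Amitsur complex,
\[P(N)=\bigoplus_{p\geq0}s^{-p}\big(N\otimes_AB^{\otimes_Ap}\big).\]
The coface $d^0$ applies $\delta$, and for $1\leq i\leq p+1$ the coface $d^i$ inserts $1$ as the $i$th factor $B$.

The coaction defines a natural morphism $N\to\Can P(N)$ with image in the summand $p=0$. Its cone is contracted by the map that multiplies the last two tensor factors, with the usual sign. Hence it is a weak equivalence. For an $A$-module $M$, define $\eta\colon M\to P(\Can M)$ by $m\mapsto m\otimes1$. Then $\Can(\eta)$ is the weak equivalence just described, for $N=\Can M$. Now apply Lemma \ref{lem:loc}.
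\end{proof}

\begin{corollary}\label{cor:formal}
Let $(\Gamma,\vp)$ be an extension.
\begin{enumerate}
\item If it is flat, then it is Hopf-Galois if and only if $\Phi_\vp$ is a localization.
\item If $\Phi_\vp$ is a localization, then the extension satisfies descent if and only if it is Hopf-Galois and faithful.
\end{enumerate}
\end{corollary}

\begin{proof}
The functors $\Phi_\vp$ and $\LL\Can$ invert the same morphisms, so (1) follows from Proposition \ref{prop:descent}. In (2), either condition makes $\Phi_\vp$ conservative, hence an equivalence. Conclude by two-out-of-three in \eqref{eq:factor}.
\end{proof}

\begin{remark}
We do not use \cite[Theorem 4.19]{BH}, which takes the cobar construction as a fibrant replacement. In Examples \ref{ex:counter}(2), the comodule $N=k[t^{\pm1}]\otimes_AB$ is contractible, but $\Om(N;K;K)^{\co K}$ has homology $k[t^{\pm1}]$. By Lemma \ref{lem:fibrant}(2), $\Om(N;K;K)$ is not fibrant.
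\end{remark}

\section{Relative extensions over conilpotent bialgebras}\label{sec:conil}

Here we prove that, for conilpotent coalgebras, the Hopf-Galois condition follows from the condition on coinvariants.

\subsection{Cleft comodule algebras}

A coaugmented coalgebra $Q$ is \emph{conilpotent} if each element is killed by $Q\to Q^{\otimes n}\to(Q/R1)^{\otimes n}$ for all large $n$. Connected coalgebras are conilpotent, as are the split-conilpotent coalgebras of \cite{BH}.

The first two parts of the next lemma are the structure theorem for cleft extensions \cite{DT}, \cite{brz}. We include the proof to make clear that no flatness over $R$ is needed.

\begin{lemma}\label{lem:cleft}
Suppose that $Q$ is conilpotent and that there is a graded $Q$-colinear map $\gamma\colon Q\to B$ with $\gamma(1)=1$. Put $C=B^{\co Q}$.
\begin{enumerate}
\item For every Hopf module $N$, the map $N^{\co Q}\otimes Q\to N$, $m\otimes q\mapsto m\gamma(q)$, is an isomorphism of graded $Q$-comodules.
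\item The functor $-\otimes_CB\colon\Ch_C\to\Ch_B^Q$ is an equivalence of categories.
\item $B$ is homotopy flat as a left $C$-module.
\end{enumerate}
Consequently $\D_C\to\D_B^Q$ is a localization.
\end{lemma}

\begin{proof}
(1) Let $e$ be the unit of the convolution algebra of graded maps $Q\to B$. Since $e-\gamma$ vanishes on $1$, the sum $\bar\gamma=\sum_{n\geq0}(e-\gamma)^{*n}$ is locally finite, and it is inverse to $\gamma$.

For any $B$-module $Y$, the convolution algebra acts on graded maps $f\colon N\to Y$ by $(f*g)(n)=f(n_{(0)})g(n_{(1)})$. Put $P=\Id_N*\bar\gamma$, so that $P*\gamma=\Id_N$. Take $Y=N\otimes Q$ with the diagonal action, for which $\rho$ is $B$-linear. Then $(\rho P)*\gamma=\rho$. The map $f(n)=P(n)\otimes1$ also satisfies
\[(f*\gamma)(n)=P(n_{(0)})\gamma(n_{(1)})\otimes n_{(2)}=\rho(n),\]
because $\gamma$ is colinear. Cancelling $\gamma$ gives $\rho P=f$, so $P$ takes values in $N^{\co Q}$.

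For coinvariant $m$ we have $\rho(m\gamma(q))=m\gamma(q_{(1)})\otimes q_{(2)}$, whence $P(m\gamma(q))=m\ve(q)$. Thus $n\mapsto P(n_{(0)})\otimes n_{(1)}$ is inverse to the map in (1).

(2) By (1), $B\cong C\otimes Q$ as a graded left $C$-module and right $Q$-comodule. Hence $M\otimes_CB\cong M\otimes Q$ has coinvariants $M$, so the unit of the adjunction is invertible. The counit is the map in (1).

(3) The map $d\gamma-\gamma d\colon Q\to C\otimes Q$ is colinear of degree $-1$. It therefore has the form $q\mapsto\tau(q_{(1)})\otimes q_{(2)}$, where $\tau\colon Q\to C$ and $\tau(1)=0$. The differential of $M\otimes_CB\cong M\otimes Q$ is thus $d+t$, where $d$ is the tensor product differential and
\begin{equation}\label{eq:twist}
t(m\otimes q)=\pm\,m\tau(q_{(1)})\otimes q_{(2)}.
\end{equation}
Let $h$ be a contraction of $M$, acting on $M\otimes Q$ through the first factor. Then
\[(d+t)h+h(d+t)=1+u,\qquad u=th+ht.\]
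The element $u^n(m\otimes q)$ depends only on $m$ and the image of $q$ in $(Q/R1)^{\otimes n}\otimes Q$, so it vanishes for large $n$. Hence $1+u$ is a nullhomotopic automorphism, and $M\otimes_CB$ is contractible. Applying this to cones proves (3).

The final assertion follows from Lemma \ref{lem:loc}.
\end{proof}

\subsection{The Hopf-Galois condition and descent}

\begin{definition}
The morphism $\Gamma$ has a \emph{normal basis} if there is a graded $Q$-colinear map $\sigma\colon Q\to K$ with $\sigma(1)=1$ such that $H\otimes Q\to K$, $h\otimes q\mapsto\Gamma(h)\sigma(q)$, is bijective.
\end{definition}

This is automatic if $H=R$. It also holds for every injection of connected bialgebras over a field \cite[Theorem 4.4]{MM}. By contrast, the colinear retraction $K\to H$ required in the relative part of \cite[Proposition 4.28]{BH} forces $H=K$ when $K$ is connected. Indeed, the elements of lowest degree in its kernel would be coinvariant.

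\begin{theorem}\label{thm:main}
Let $R$ be any commutative ring. Let $\Gamma\colon H\to K$ be a morphism of bialgebras with a normal basis, such that $H$ and $Q=R\otimes_HK$ are conilpotent. For every extension $(\Gamma,\vp)\colon(H,A)\to(K,B)$, the following hold.
\begin{enumerate}
\item The functor $\Phi_\vp\colon\D_A\to\D_B^Q$ is a localization.
\item If the extension is flat, then it is Hopf-Galois.
\item The extension satisfies descent if and only if it is Hopf-Galois and faithful.
\end{enumerate}
\end{theorem}

\begin{proof}
By Corollary \ref{cor:formal}, it suffices to prove (1). Let $\psi\colon A'\to\Gamma^*B'$ be as in the definition of $\vp^{\hco\Gamma}$. By Lemma \ref{lem:fibrant}(1), the unit of $B'$ extends to a graded $K$-colinear map $\lambda\colon K\to B'$. Lemma \ref{lem:cleft} then applies to $B'$ with $\gamma=\lambda\sigma$. Putting $C=(B')^{\co Q}$, we find that $\D_C\to\D_{B'}^Q$ is a localization. By Lemma \ref{lem:inv}, it remains to show that $A\to C$ is a weak equivalence.

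We first identify $C$ with $\Gamma^*B'$. The normal basis shows that $\Gamma$ is a graded-split injection and that $(B'\otimes K)^{\co Q}=B'\otimes H$, for the coaction on the second factor. Hence $\rho(C)\subseteq B'\otimes H$. For $c\in C$, coassociativity and $\pi\Gamma=\ve(-)1$ show that $\rho(c)\in B'\otimes H$ is also $Q$-coinvariant for the coaction on the first factor. Since $B'\cong C\otimes Q$, it follows that $\rho(c)\in C\otimes H$. Thus $C$ is an $H$-comodule algebra. Every $K$-colinear map from an $H$-comodule to $B'$ lands in $C$ and is $H$-colinear. Therefore $C=\Gamma^*B'$.

Since $A'$ is fibrant and $H$ is conilpotent, Lemmas \ref{lem:fibrant}(1) and \ref{lem:cleft} also apply to the $H$-comodule algebra $A'$, with $H$ in the role of $Q$. Regard $\psi\colon A'\to C$ as a morphism in $\Ch_{A'}^H$. By Lemma \ref{lem:cleft}(2), it is isomorphic to
\[\psi^{\co H}\otimes_{(A')^{\co H}}A'.\]
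By hypothesis $\psi^{\co H}$ is a weak equivalence, so $\psi$ is one by Lemma \ref{lem:cleft}(3). Hence so is $A\to A'\to C$.
\end{proof}

Whether faithfulness is automatic can be tested on a single extension.

\begin{corollary}\label{cor:test}
Let $\Gamma$ be as in Theorem \ref{thm:main}. Let $R\to U$ be an acyclic cofibration in $\Alg^K$ with fibrant target, and put $\Lambda=\Gamma^*U$. The Hopf-Galois condition is equivalent to descent for all extensions along $\Gamma$ if and only if $\Lambda\to U$ is faithful.
\end{corollary}

\begin{proof}
By the preceding proof, $\Lambda=U^{\co Q}$, and $\Lambda\to U$ is a flat Hopf-Galois extension. Its faithfulness is therefore necessary.

Conversely, keep the notation of that proof for an arbitrary extension. The unit of $B'$ extends to a morphism $U\to B'$ in $\Alg^K$. Lemma \ref{lem:cleft}(2) for $U$ gives $B'\cong C\otimes_\Lambda U$, so $M\otimes_CB'\cong M\otimes_\Lambda U$ for every $C$-module $M$. Thus every extension is faithful if $\Lambda\to U$ is, and Theorem \ref{thm:main}(3) applies.
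\end{proof}

\section{Extensions over an arbitrary Hopf algebra}\label{sec:field}

In this section $R=H=k$ is a field, and $K=Q$ is a bialgebra with an antipode $S$. We determine for which $K$ the characterization asserted in \cite{BH} is true.

\subsection{Compact objects and generators}

Write $[X,Y]_*$ for graded morphisms in a triangulated category. An object $X$ is \emph{compact} if $[X,-]_*$ preserves direct sums. It is a \emph{generator} if $[X,Y]_*=0$ implies $Y=0$.

The functor $-\otimes B\colon\Ch^K\to\Ch_B^K$, with the diagonal coaction, is left adjoint to the forgetful functor. Both preserve weak equivalences and sums. For a Hopf module $N$ we therefore have
\begin{equation}\label{eq:adj}
[B,N]_*\cong[k,N]_*,
\end{equation}
computed in $\D_B^K$ and $\D^K$ respectively. If $k$ is compact, or a generator, then so is $B$.

For a fibrant comodule $N$ we have $[k,N]_*=H_*(N^{\co K})$. Thus $\vp\colon A\to B^{\co K}$ is an extension if and only if $\Phi_\vp\colon[A,A]_*\to[B,B]_*$ is bijective.

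\begin{lemma}\label{lem:morita}
Let $\vp\colon A\to B$ be an extension.
\begin{enumerate}
\item If $B$ is compact in $\D_B^K$, then $\vp$ is faithful. The functor $\Phi_\vp$ is an equivalence if and only if $B$ is a compact generator.
\item If $\vp$ is flat and Hopf-Galois, then $B$ is a generator of $\D_B^K$.
\end{enumerate}
Moreover, every $K$-comodule algebra is weakly equivalent to the target of a flat extension.
\end{lemma}

\begin{proof}
Consider an exact functor on $\D_A$ that preserves sums, is bijective on $[A,A]_*$, and sends $A$ to a compact object. By \cite[\S4.2]{keller}, it is fully faithful, and it is an equivalence if that object is a generator. This gives (1), since $A$ is a compact generator of $\D_A$.

In (2), $\Phi_\vp$ is essentially surjective by Corollary \ref{cor:formal}(1). If $[B,Y]_*=0$, then $[\Phi_\vp M,Y]_*=0$ for all $M$, so $Y=0$.

For the last assertion, take a fibrant replacement $B'$ and apply Lemma \ref{lem:flat} to $(B')^{\co K}\to B'$.
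\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:class}
Let $K$ be a differential graded Hopf algebra over a field $k$.
\begin{enumerate}
\item Every flat Hopf-Galois extension satisfies descent if and only if $k$ is compact in $\D^K$.
\item The Hopf-Galois condition is equivalent to descent for all flat extensions if and only if $k$ is a compact generator of $\D^K$. In that case the two conditions are equivalent for all extensions, and every flat extension satisfies both.
\item If the coalgebra $H_*K$ is not conilpotent, then some flat extension satisfies descent without being Hopf-Galois.
\end{enumerate}
\end{theorem}

The converse in (1) requires a Hopf-Galois extension that detects compactness of $k$. We construct one from a comodule version of the algebras of Cohn \cite{cohn}, using the argument of the Gabriel--Popescu theorem.

\begin{lemma}\label{lem:cohn}
There is a flat Hopf-Galois extension $A\to B$ such that $k$ is a retract of $B$ in $\D^K$.
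\end{lemma}

\begin{proof}
Let $\{V_i\}$ represent the isomorphism classes of finite-dimensional comodules. The antipode makes each dual $V_i^*$ a comodule for which evaluation $V_i^*\otimes V_i\to k$ and coevaluation $k\to V_i\otimes V_i^*$ are colinear. Put $V=\bigoplus_iV_i$ and $V^\vee=\bigoplus_iV_i^*$, and define
\[L=T(V\oplus V^\vee)\big/\big(f\cdot v-f(v)\ :\ f\in V^\vee,\ v\in V\big).\]
The relations span a subcomodule closed under $d$, so $L$ is a comodule algebra. They have no overlaps, so multiplication $T(V)\otimes T(V^\vee)\to L$ is bijective by the diamond lemma \cite{bergman}. This is an isomorphism of comodules, and hence $k$ is a summand of $L$.

Let $L\to B$ be a fibrant replacement, and put $A=B^{\co K}$. Then $A\to B$ is an extension, and $k$ is a retract of $B$ in $\D^K$.

Each $V_i\otimes B$ is a retract of $B$ as a Hopf module. Indeed, by the relations and the triangle identity for duals, the composite of
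\[V_i\otimes B\xrightarrow{\ \mathrm{mult}\ }B\xrightarrow{\ \mathrm{coev}\otimes B\ }V_i\otimes V_i^*\otimes B\xrightarrow{\ V_i\otimes\mathrm{mult}\ }V_i\otimes B\]
is the identity. Let $W$ be a finite-dimensional comodule. On Hopf modules, $\Hom^K(W,-)$ is represented by $W\otimes B$, so it is a natural retract of $(-)^{\co K}$. It follows that $\Hom^K(W,B)$ is a retract of $A$ as a left $A$-module. It also follows that
\begin{equation}\label{eq:gp}
N^{\co K}\otimes_A\Hom^K(W,B)\longrightarrow\Hom^K(W,N)
\end{equation}
is an isomorphism for each Hopf module $N$, being a retract of $N^{\co K}\otimes_AA\to N^{\co K}$.

The coalgebra $K$ is the filtered union of its finite-dimensional differential graded subcoalgebras $D$. For $W=D^*$, evaluation at the counit identifies $\Hom^K(W,N)$ with $\rho^{-1}(N\otimes D)$. These subcomplexes exhaust $N$. Thus $B$ is a filtered union of retracts of $A$. It is therefore homotopy flat, since over a field the weak equivalences are the quasi-isomorphisms. Passing to the colimit in \eqref{eq:gp} shows that the counit $N^{\co K}\otimes_AB\to N$ is invertible. The extension is Hopf-Galois by Lemma \ref{lem:loc} and Corollary \ref{cor:formal}(1).
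\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
(1) If $k$ is compact, then every extension is faithful by Lemma \ref{lem:morita}(1). Flat extensions then satisfy descent by Proposition \ref{prop:descent}.

Conversely, suppose that the extension of Lemma \ref{lem:cohn} satisfies descent. Then $\Phi_\vp$ is an equivalence, so $B$ is compact in $\D_B^K$. By \eqref{eq:adj}, the functor $X\mapsto[k,X\otimes B]_*$ preserves sums on $\D^K$. It has $[k,-]_*$ as a natural retract, so $k$ is compact.

(2) If $k$ is a compact generator, then $\Phi_\vp$ is an equivalence for every extension. The two conditions are then equivalent by \eqref{eq:factor}, and flat extensions satisfy descent by Proposition \ref{prop:descent}.

Conversely, suppose that the conditions are equivalent for all flat extensions. By (1), $k$ is compact. Choose a flat extension whose target $B$ is weakly equivalent to $k$. It satisfies descent by the proof of (1), so it is Hopf-Galois. By Lemmas \ref{lem:morita}(2) and \ref{lem:inv}, $k$ is a generator of $\D^K$.

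(3) Let $B=T(K)/(1_K-1)$, where $1_K$ is the unit of $K$ regarded as a generator. A Hopf module over $B$ is the same as a comodule $N$ with a retraction in $\Ch^K$ of
\[u_N\colon N\to N\otimes K,\qquad n\mapsto n\otimes1,\]
where the target has the diagonal coaction. The map $n\otimes x\mapsto n_{(0)}\otimes n_{(1)}x$ identifies this target with a cofree comodule; its inverse is defined using $S$. Every Hopf module is thus fibrant as a comodule. Hence $[B,N]_*=H_*(N^{\co K})$, and $B$ is compact. By Lemmas \ref{lem:morita} and \ref{lem:inv} and Proposition \ref{prop:descent}, it now suffices to show that $B$ is not a generator.

Decompose the graded $H_*K$-comodule $H_*K$ as $I\oplus I'$, where $I$ is an injective hull of $k\cdot1$. If $I'$ were zero, every simple graded comodule would be a shift of $k$, and $H_*K$ would be conilpotent. So $I'\neq0$.

Since $K$ is cofree, taking homology identifies $[K,K]_0$ with the ring of degree $0$ colinear endomorphisms of $H_*K$. The projection onto $I'$ therefore defines an idempotent $e$ of $K$ in $\D^K$. It splits, because $\D^K$ has countable sums \cite{BN}. Let $N$ be a fibrant representative of its image. Then $H_*N=I'\neq0$. On the other hand $[k,N]_*=0$, since $[k,K]_*$ is spanned by the class of $1$, which $e$ kills.

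The map $u_K$ is split by the multiplication of $K$. Its retract $u_N$ is therefore a split monomorphism in $\D^K$. Since $u_N$ is a cofibration and $N$ is fibrant, homotopy extension provides a strict retraction. Thus $N$ is a nonzero object of $\D_B^K$ with $[B,N]_*=0$.
\end{proof}

Together with Theorem \ref{thm:main}, part (3) shows that conilpotence is the optimal hypothesis for Hopf algebras without differential.

\begin{corollary}\label{cor:d=0}
If $K$ has zero differential, the following are equivalent: $K$ is conilpotent; every flat extension is Hopf-Galois; every flat extension that satisfies descent is Hopf-Galois.
\end{corollary}

\begin{examples}
\begin{enumerate}
\item Let $K=k^G$ for a finite group $G$, so that $\D^K$ is the derived category of $kG$. For flat extensions, the Hopf-Galois condition always implies descent if and only if $|G|$ is invertible in $k$. The converse always holds if and only if $kG$ is local. Both hold only for the trivial group.
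\item Let $K=k[x]$, with $x$ primitive of degree $2$ and $k$ of characteristic $0$. Differentiation gives an exact sequence of comodules $0\to k\to K\to s^2K\to0$. Tensoring with it shows that $[k,-]_*$ preserves sums. As $K$ is also conilpotent, every flat extension is Hopf-Galois and satisfies descent.
\end{enumerate}
\end{examples}

\begin{remark}
Theorem \ref{thm:class} decides the equivalence of the two conditions for every $K$. For the single implication from descent to the Hopf-Galois condition, our results leave open the case in which $H_*K$ is conilpotent, $K$ is not, and $k$ is not a compact generator.
\end{remark}

\section{Fibrations and Hopf-Galois extensions}\label{sec:fib}

We return to an arbitrary commutative ring $R$ and keep $H=R$. By Theorem \ref{thm:main}, to recognize a flat Hopf-Galois extension over a connected bialgebra it is enough to compute homotopy coinvariants. The following criterion does this.

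\begin{proposition}\label{prop:connected}
Let $p\colon B\to K$ be a surjection of connected bialgebras, making $B$ a $K$-comodule algebra. Let $A\to B^{\co K}$ be a morphism from a connected algebra. Suppose that
\begin{itemize}
\item $A$, $B$ and $K$ are degreewise $R$-free;
\item $B\cong A\otimes W$ as a graded left $A$-module, with $W$ degreewise $R$-free;
\item the induced map $R\otimes_AB\to K$ is a quasi-isomorphism.
\end{itemize}
Then $A\to B$ is a flat Hopf-Galois extension.
\end{proposition}

\begin{proof}
The submodules $A\otimes W_{\leq n}$ filter $B$ with quotients $A\otimes W_n$. Thus $B$ is semifree over $A$, and homotopy flat by Remark \ref{rmk:filt}. Put $C=B^{\co K}$, and let $B\to B'$ be a fibrant replacement. By Theorem \ref{thm:main}, it suffices to show that $A\to C$ and $C\to(B')^{\co K}$ are weak equivalences.

\emph{Step 1: $B$ is cleft.} We follow Milnor and Moore \cite[\S4]{MM}. Let $F_n=\rho^{-1}(B\otimes K_{\leq n})$, and let $\rho_n\colon F_n\to B\otimes K_n$ be the top component of $\rho$. Its kernel is $F_{n-1}$. By coassociativity and freeness of $K_n$, its image lies in $C\otimes K_n$.

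Choose a graded section $s$ of $p$. Then $\rho_n(c\,s(x))=c\otimes x$ for $c\in C$ and $x\in K_n$. Hence $\theta\colon C\otimes K\to B$, $c\otimes x\mapsto c\,s(x)$, is bijective on filtration quotients, and so is bijective. The map $r=(C\otimes\ve)\theta^{-1}$ retracts $B$ onto $C$. The colinear map $(r\otimes K)\rho\colon B\to C\otimes K$ induces $\rho_n$ on filtration quotients, so it too is bijective. Restricting its inverse to $1\otimes K$ gives a map $\gamma$ as in Lemma \ref{lem:cleft}.

It follows that $B\cong C\otimes K$ is semifree over $C$, and that $C$ is degreewise projective. Lemma \ref{lem:cleft}(2), applied to the Hopf module $K$, gives $R\otimes_CB\cong K$.

\emph{Step 2: $A\to C$ is a weak equivalence.} Let $M$ and $N$ be bounded below right and left modules over a connected algebra, with $N$ semifree. If their homology vanishes below degrees $m$ and $n$ respectively, then their tensor product over that algebra has $H_{m+n}\cong H_mM\otimes H_nN$.

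Multiplication $C\otimes_AB\to B$ is a morphism of bounded below semifree left $C$-modules. Applying $R\otimes_C-$ to it gives the quasi-isomorphism $R\otimes_AB\to K$. The formula above, applied to its cone, shows that it is a quasi-isomorphism. So is its section $B\to C\otimes_AB$.

If $Z$ is the cone of $A\to C$, this says that $Z\otimes_AB$ has zero homology. Since $H_0B=R$, the same formula shows that $Z$ has zero homology. As a bounded below complex of projective modules, $Z$ is then contractible.

\emph{Step 3: $C\to(B')^{\co K}$ is a weak equivalence.} Let $\tau\colon K\to C$ be as in \eqref{eq:twist}. It vanishes on $K_0$. It also vanishes on $K_1$, because $d=0$ on $K_1$ and $B_1$. Hence $\tau(K)\subseteq C_{\geq1}$.

Let $X$ be a comodule whose underlying complex has a contraction $h$. The graded isomorphism $B\cong C\otimes K$ identifies $\Hom^K(X,B)$ with $\Hom(X,C)$, equipped with the differential $d+t'$, where
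\[(t'f)(x)=\pm f(x_{(0)})\tau(x_{(1)}).\]
The graded submodules $\Hom(X,C_{\geq n})$ form a complete Hausdorff filtration. It is raised by $t'$ and preserved by the contraction $h^*$ for $d$. Thus
\[(d+t')h^*+h^*(d+t')=1+t'h^*+h^*t'\]
is a nullhomotopic automorphism, and $\Hom^K(X,B)$ has zero homology.

Take $X$ to be the cone of $B\to B'$. By Lemma \ref{lem:fibrant}(2), $\Hom^K(X,B')$ also has zero homology, and therefore so does $\Hom^K(X,X)$. Hence $X$ has a colinear contraction. It restricts to $X^{\co K}$, which is the cone of $C\to(B')^{\co K}$.
\end{proof}

Write $C_*$ for normalized chains and $\G$ for the Kan loop group \cite{may}. We need three standard facts.
\begin{itemize}
\item For $1$-reduced $X$, the cobar construction $\Om C_*X$ is naturally a connected bialgebra \cite{baues}. Only the naturality of the comultiplication matters below.
\item There is a natural quasi-isomorphism of algebras $\Om C_*X\to C_*\G X$ \cite{szczarba}, \cite{HT}.
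\item If a simplicial group $N$ acts freely on the left of a simplicial set $P$, then $\Barc(R,C_*N,C_*P)\to C_*(N\backslash P)$ is a quasi-isomorphism \cite{moore}.
\end{itemize}

\begin{theorem}\label{thm:fib}
Let $E\to Y$ be a Kan fibration of $1$-reduced simplicial sets, with fiber $F$. Then
\[(R,\Om C_*F)\longrightarrow(\Om C_*Y,\Om C_*E)\]
is a flat Hopf-Galois extension. It satisfies descent if and only if it is faithful. In particular, this holds for $E=\G X\times_\tau Y$, for every $2$-reduced $X$, every $1$-reduced $Y$, and every twisting function $\tau\colon Y\to\G X$.
\end{theorem}

\begin{proof}
Put $A=\Om C_*F$, $B=\Om C_*E$ and $K=\Om C_*Y$. These are connected and degreewise free. The fibration is surjective, hence so is $B\to K$. The composite of bialgebra maps $A\to B\to K$ is trivial, so $A$ maps into $B^{\co K}$.

As graded algebras, $A$ and $B$ are free on the nondegenerate simplices of positive dimension of $F$ and $E$. Thus $B$ is free as a graded left $A$-module, with basis the empty word and the words whose first letter is not in $F$.

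Let $N$ be the kernel of the surjection $\G E\to\G Y$. Since $\G$ models the loop space, $\G F\to\G E\to\G Y$ is a homotopy fiber sequence, so $\G F\to N$ is a weak homotopy equivalence. The maps
\[\Barc(R,A,B)\to\Barc(R,C_*\G F,C_*\G E)\to\Barc(R,C_*N,C_*\G E)\to C_*\G Y\]
are therefore quasi-isomorphisms. By naturality, their composite equals
\[\Barc(R,A,B)\to R\otimes_AB\to K\to C_*\G Y.\]
Here the first map is a quasi-isomorphism because $B$ is semifree over $A$, and the last is one as well. Hence so is the middle map. Now apply Propositions \ref{prop:connected} and \ref{prop:descent}.
\end{proof}

\begin{remark}
Suppose that $E$ is contractible. Theorem \ref{thm:main} and Lemma \ref{lem:inv} give Koszul duality in the form of a localization
\[\D_{\Om C_*F}\longrightarrow\D^{\Om C_*Y}.\]
Contrary to \cite[Remark 4.32]{BH}, this functor need not be an equivalence. Take $R=\mathbb Q$ and the universal bundle over $S^4$. Then $H_*A=H_*(\Om^2S^4;\mathbb Q)$ is free graded commutative on classes of degrees $2$ and $5$. Let $M$ be the telescope of left multiplication on $A$ by a cycle representing the first class. Then $M$ has nonzero homology. However, $M\otimes_AB$ is the telescope of a degree $2$ self-map of $B\simeq\mathbb Q$, so it is contractible.
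\end{remark}

\appendix

\section{A replacement lemma}

We construct the flat replacements used in Section \ref{sec:field}, by the usual method of attaching cells.

\begin{lemma}\label{lem:flat}
Every morphism $A\to B$ of $K$-comodule algebras factors in $\Alg^K$ as $A\to\widetilde B\to B$, where $\widetilde B$ is homotopy flat as a left $A$-module and $\widetilde B\to B$ is a weak equivalence.
\end{lemma}

\begin{proof}
Start with $B^0=A$. Given $f^n\colon B^n\to B$, let $V^n=B\oplus sB^n$ be its cone, a comodule with differential $d(b,sx)=(db+f^nx,-s\,dx)$. Let $B^{n+1}$ be the graded comodule algebra obtained from $B^n$ by freely adjoining generators $[v]$, linear in $v\in V^n$. For $v=(b,sx)$, set
\[d[v]=[dv]-x,\qquad f^{n+1}[v]=b.\]
Then $d^2=0$, and $f^{n+1}$ is a morphism in $\Alg^K$. Put $\widetilde B=\operatorname{colim}_nB^n$.

Filter $B^{n+1}/B^n$ by the number $m\geq1$ of new generators. The quotients are the left $A$-modules $B^n\otimes(V^n\otimes B^n)^{\otimes m}$. By induction and Remark \ref{rmk:filt}, each $B^n$ and each $B^{n+1}/B^n$ is homotopy flat over $A$. Hence so is $\widetilde B$.

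The inclusion $j\colon V^n\to V^{n+1}$ is graded split, and $v\mapsto(0,s[v])$ is a nullhomotopy of it. In the graded-split exact sequence
\[0\to\bigoplus_nV^n\xrightarrow{\ 1-j\ }\bigoplus_nV^n\to\operatorname{colim}_nV^n\to0,\]
the first map is thus homotopic to the identity. The last term, which is the cone of $\widetilde B\to B$, is therefore contractible.
\end{proof}

\end{document}
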